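# Two diagonal arguments for approximations and Mittag-Leffler conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of both main theorems of Šaroch's paper *Approximations and Mittag-Leffler conditions — the tools*. The first says that flat Mittag-Leffler modules are precovering only over perfect rings. The second says that a cotorsion pair whose right-hand class is closed under direct limits is of countable type, and that this class is definable. In the first proof, a diagonal argument replaces cardinal arithmetic. In the second, a diagonal argument replaces singular compactness, the model theory of modules and the theory of stationary modules.

## 1. Introduction

Throughout, $R$ is an arbitrary associative ring with unit. Modules are right modules unless stated otherwise. We work in ZFC.

A module $M$ is *Mittag-Leffler* if the canonical map $M\otimes_R\prod_i Q_i\to\prod_i(M\otimes_R Q_i)$ is injective for every family of left modules $Q_i$. This property passes to direct summands.

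Given a class $\mathcal C$, a map $f\colon A\to N$ with $A\in\mathcal C$ is a *$\mathcal C$-precover* if every map from a module in $\mathcal C$ to $N$ factors through $f$. The class is *precovering* if every module has a $\mathcal C$-precover.

**Theorem A** ([S, Theorem 3.3]). *The class of flat Mittag-Leffler modules is precovering if and only if $R$ is right perfect.*

Write $\mathcal C^\perp$ and ${}^\perp\mathcal C$ for the right and left $\operatorname{Ext}^1_R$-orthogonal classes of $\mathcal C$. A *cotorsion pair* is a pair $(\mathcal A,\mathcal B)$ with $\mathcal A={}^\perp\mathcal B$ and $\mathcal B=\mathcal A^\perp$. As in [S], it is *of countable type* if $\mathcal B=\mathcal S^\perp$ for a class $\mathcal S$ of countably generated modules with countably presented first syzygies. A class is *definable* if it is closed under products, direct limits and pure submodules.

**Theorem B** ([S, Theorem 6.1]). *Let $(\mathcal A,\mathcal B)$ be a cotorsion pair, not necessarily hereditary, with $\mathcal B$ closed under direct limits. Then the pair is of countable type and $\mathcal B$ is definable.*

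### Previous proofs

Non-existence of flat Mittag-Leffler precovers was proved for abelian groups in [EGPT]. For countable non-perfect rings it was proved in [ST] under the Singular Cardinal Hypothesis, and in [BS] in ZFC. The general case is due to Šaroch [S]; a variant of his proof is presented in [T]. These two proofs identify flat Mittag-Leffler modules with $\aleph_1$-projective modules by a theorem of Herbera and Trlifaj [HT]. They then take the tree module of [SlT] on a sufficiently large cardinal $\kappa$ with $\kappa^{\aleph_0}=2^\kappa$, and compare the cardinalities of Hom and Ext groups.

For hereditary pairs, Theorem B is due to Šaroch and Šťovíček [SS1]. The general proof in [S] uses relative Mittag-Leffler conditions and strict stationarity [AH], elementary cogenerators, and dense systems of submodules. It proceeds by two nested inductions on cardinals, with four cases and singular compactness. A later extension to classes closed under products and direct limits [SS2] also uses stationarity, elementary cogenerators, induction on cardinals and singular compactness. These are the simplest proofs known to me.

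### What is new

The theorems are Šaroch's. The contribution here is the proofs.

* For Theorem A, we index the tree by the elements of the proposed precover and write down a map that does not lift. No cardinalities or Ext groups occur. An explicit dual basis shows that the tree module is flat Mittag-Leffler, so [HT] is not needed.
* For Theorem B, the new ingredient is Lemma 4. It says that the vanishing of $\operatorname{Ext}^1_R(M,\mathcal B)$ is controlled by finite sets attached to the *individual* basis elements of a free resolution of $M$. Closing under these finite sets gives a filtration with countably presented factors in one step, whatever the size of $M$. The same lemma gives definability.

Besides basic properties of Ext, tensor products and direct limits, we use only two classical results.

**Bass's theorem** [B, Theorem P]. The following are equivalent: $R$ is right perfect; every flat right module is projective; $R$ has the descending chain condition on principal left ideals.

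**Eklof's lemma** [GT, Lemma 6.2]. Let $(M_\alpha)_{\alpha\le\lambda}$ be a continuous increasing chain of modules with $M_0=0$. If $\operatorname{Ext}^1_R(M_{\alpha+1}/M_\alpha,B)=0$ for all $\alpha<\lambda$, then $\operatorname{Ext}^1_R(M_\lambda,B)=0$.

Several ideas are borrowed, although the results in which they appear are not used. The module $L$ in Section 2 is the tree module of [SlT], given by generators and relations. Reading a branch off a homomorphism is the idea of Shelah's Easy Black Box; see [GS, DHS]. Testing Ext on a filter product of counterexamples comes from [SS1, Section 2]. The closed sets in Section 3.2 follow the pattern of Kaplansky's argument [K] and of Hill's lemma [GT, Chapter 7]. Section 3.3 is an elementary form of an argument of Bazzoni and Herbera [BH, Theorem 2.5]; see also [SS1, Proposition 2.7].

## 2. Proof of Theorem A

Given $r_0,r_1,\ldots\in R$, consider the Bass module
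$$N=\langle\, e_0,e_1,\ldots\mid e_n=e_{n+1}r_n\ \ (n<\omega)\,\rangle .$$
It is the direct limit of the left multiplications $R\xrightarrow{r_0}R\xrightarrow{r_1}\cdots$.

For a nonempty set $A$, call finite sequences in $A$ *nodes* and infinite sequences $\eta=(\eta(0),\eta(1),\ldots)$ *branches*. Let $\eta|n$ be the initial segment of $\eta$ of length $n$. Let $L=L(A)$ be the module with generators $x_s$, for nodes $s$, and $y_{\eta,n}$, for branches $\eta$ and $n<\omega$, subject to the relations
$$y_{\eta,n}=y_{\eta,n+1}\,r_n+x_{\eta|n}. \tag{1}$$

**Lemma 1.** *If a homomorphism $f\colon A\to N$ is not a split epimorphism, then some homomorphism $\varphi\colon L(A)\to N$ does not factor through $f$.*

*Proof.* For a branch $\eta$ and $\varepsilon\in\{0,1\}$, consider the following system in unknowns $z_n\in A$:
$$z_n=z_{n+1}r_n+\eta(n),\qquad f(z_n)=\varepsilon e_n\qquad(n<\omega). \tag{2}$$
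If it were solvable for both values of $\varepsilon$, subtracting the solutions would give elements $w_n\in A$ with $w_n=w_{n+1}r_n$ and $f(w_n)=e_n$. Then $e_n\mapsto w_n$ would split $f$. So we can choose a value $\varepsilon_\eta$ for which (2) has no solution. Define
$$\varphi(x_s)=0,\qquad \varphi(y_{\eta,n})=\varepsilon_\eta e_n .$$
This respects (1).

Suppose that $\varphi=fg$ for some $g\colon L\to A$. Define a branch recursively by $\eta(n)=g(x_{\eta|n})$. Then $z_n=g(y_{\eta,n})$ solves (2) with $\varepsilon=\varepsilon_\eta$, a contradiction. ∎

**Lemma 2.** *Every finite subset of $L$ lies in a finitely generated free direct summand of $L$. Consequently, $L$ is flat and Mittag-Leffler.*

*Proof.* For a node $s$ of length $k$, define $\pi_s\colon L\to R$ by
$$\pi_s(x_t)=\delta_{st},\qquad
\pi_s(y_{\eta,n})=\begin{cases}r_{k-1}\cdots r_n&\text{if }\eta|k=s\text{ and }n\le k,\\ 0&\text{otherwise,}\end{cases}$$
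where the empty product is $1$. This respects (1).

A given finite subset of $L$ can be expressed using finitely many generators $x_s$ and $y_{\eta,n}$. Let $S$ and $E$ be the sets of nodes and branches that occur. Choose $m$ larger than all lengths and indices $n$ that occur, and so large that the nodes $\eta|m$, $\eta\in E$, are distinct. Add to $S$ the nodes $\eta|n$ with $\eta\in E$ and $n<m$. By (1), the given subset lies in the submodule $G$ generated by
$$x_s\ \ (s\in S),\qquad y_{\eta,m}\ \ (\eta\in E).$$
The functionals $\pi_s$ $(s\in S)$ and $\pi_{\eta|m}$ $(\eta\in E)$, evaluated on these generators, give the identity matrix. Hence $G$ is free on these generators and is a direct summand of $L$.

Thus $L$ is a directed union of finitely generated free summands, and in particular it is flat. Each element of $L\otimes\prod Q_i$ comes from $G\otimes\prod Q_i$ for one of these summands $G$. The map
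$$\textstyle G\otimes\prod Q_i\;\cong\;\prod(G\otimes Q_i)\longrightarrow\prod(L\otimes Q_i)$$
is injective, so $L$ is Mittag-Leffler. ∎

**Lemma 3.** *If $R$ is not right perfect, then the $r_n$ can be chosen so that $N$ is not Mittag-Leffler.*

*Proof.* By Bass's theorem there is a chain $Rp_0\supsetneq Rp_1\supsetneq\cdots$, and we may take $p_0=1$. Choose $r_n$ with $p_{n+1}=r_np_n$, so that $e_0=e_np_n$. Put
$$\textstyle Q=\prod_n R/Rp_n,\qquad q=(1+Rp_n)_n\in Q.$$
Since $e_0=e_np_n$, the element $e_0\otimes q$ maps to zero in every $N\otimes R/Rp_n$.

On the other hand, $N\otimes Q$ is the direct limit of $Q\xrightarrow{r_0}Q\xrightarrow{r_1}\cdots$. So $e_0\otimes q=0$ would imply $p_mq=0$ for some $m$. This is impossible because $p_m\notin Rp_{m+1}$. ∎

*Proof of Theorem A.* If $R$ is right perfect, the flat Mittag-Leffler modules are exactly the projective modules, and these form a precovering class.

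Otherwise, take $N$ as in Lemma 3. By Lemmas 1 and 2, a flat Mittag-Leffler precover $A\to N$ would be a split epimorphism. Then $N$ would be Mittag-Leffler, a contradiction. ∎

## 3. Proof of Theorem B

Let $(\mathcal A,\mathcal B)$ be as in Theorem B. As the right-hand class of a cotorsion pair, $\mathcal B$ is closed under products and contains all injective modules.

Let $M\in\mathcal A$, and take any exact sequence
$$F_2\xrightarrow{\ d\ }F_1\xrightarrow{\ d\ }F_0\longrightarrow M\longrightarrow0 \tag{3}$$
in which $F_0,F_1,F_2$ are free on pairwise disjoint bases $X_0,X_1,X_2$. Recall that $\operatorname{Ext}^1_R(M,B)=0$ if and only if every $c\colon F_1\to B$ with $cd=0$ has the form $c=ad$ for some $a\colon F_0\to B$.

### 3.1. Finite control

A *rule* is a function $\tau$ that assigns a finite set $\tau(x)\subseteq X_1$ to each $x\in X_0$, and a finite set $\tau(y)\subseteq X_2$ to each $y\in X_1$. We say that $\tau$ *controls* a homomorphism $c\colon F_1\to B$ if there is a homomorphism $a\colon F_0\to B$ such that:

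* **(i)** for each $x\in X_0$, if $c$ vanishes on $\tau(x)$, then $a(x)=0$;
* **(ii)** for each $y\in X_1$, if $cd$ vanishes on $\tau(y)$, then $ad(y)=c(y)$.

Note that we do not assume $cd=0$.

**Lemma 4.** *There is a single rule that controls every homomorphism $F_1\to B$ with $B\in\mathcal B$.*

*Proof.* Suppose not. Let $I$ be the set of all rules. For each $\tau\in I$, choose $B_\tau\in\mathcal B$ and a map $c_\tau\colon F_1\to B_\tau$ that $\tau$ does not control. Together these give a map
$$c\colon F_1\to P=\prod_{\tau\in I}B_\tau .$$
For $J\subseteq I$, let $P_J\subseteq P$ consist of the elements that are zero outside $J$. For finite sets $S\subseteq X_1$ and $U\subseteq X_2$, put
$$J(S)=\{\tau\in I: c_\tau\text{ does not vanish on }S\},$$
$$K(U)=\{\tau\in I: c_\tau d\text{ does not vanish on }U\}.$$
Form the directed unions
$$W=\bigcup_S P_{J(S)},\qquad V=\bigcup_U P_{K(U)}.$$
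Then $c(F_1)\subseteq W$ and $cd(F_2)\subseteq V$. Also $V\subseteq W$, because $K(U)\subseteq J(S)$ whenever $d(U)$ lies in the span of $S$.

We claim that $W/V\in\mathcal B$. This module is the directed union of the images of the modules $P_J$ with $J=J(S)$. The image of $P_J$ is isomorphic to
$$P_J/(P_J\cap V)\;\cong\;\varinjlim_U\,P_J/P_{J\cap K(U)}\;\cong\;\varinjlim_U\prod_{\tau\in J\setminus K(U)}B_\tau .$$
The claim follows, since $\mathcal B$ is closed under products and direct limits.

The composite $F_1\xrightarrow{c}W\to W/V$ vanishes on $d(F_2)$. As $\operatorname{Ext}^1_R(M,W/V)=0$, it factors through $d\colon F_1\to F_0$. Since $F_0$ is free, the resulting map $F_0\to W/V$ lifts to a map $a\colon F_0\to W$, and $(c-ad)(F_1)\subseteq V$.

By the definitions of $W$ and $V$, we can choose finite sets $\sigma(x)\subseteq X_1$ and $\sigma(y)\subseteq X_2$ such that
$$a(x)\in P_{J(\sigma(x))}\quad(x\in X_0),\qquad (c-ad)(y)\in P_{K(\sigma(y))}\quad(y\in X_1).$$
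Now $\sigma$ is itself a rule, so $a$ has a component $a_\sigma\colon F_0\to B_\sigma$.

If $c_\sigma$ vanishes on $\sigma(x)$, then $\sigma\notin J(\sigma(x))$, so $a_\sigma(x)=0$. If $c_\sigma d$ vanishes on $\sigma(y)$, then $\sigma\notin K(\sigma(y))$, so $a_\sigma d(y)=c_\sigma(y)$. Thus $\sigma$ controls $c_\sigma$, a contradiction. ∎

### 3.2. Countable type

Let $\mathcal S$ be the class of modules in $\mathcal A$ that admit a sequence (3) with all three bases countable. Such a module is countably generated, and its first syzygy $F_1/d(F_2)$ is countably presented. We prove that $\mathcal B=\mathcal S^\perp$.

Take any $M\in\mathcal A$, a sequence (3), and a rule $\tau$ given by Lemma 4. Put $X=X_0\cup X_1\cup X_2$. Call $Y\subseteq X$ *closed* if, for each $x\in Y$:

* $Y$ contains $\tau(x)$, when $x\in X_0\cup X_1$;
* $Y$ contains the basis elements occurring in $d(x)$, when $x\in X_1\cup X_2$.

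Any union of closed sets is closed. Each element imposes only finitely many requirements, so each element lies in a countable closed set.

A closed set $Y$ spans a subcomplex $F^Y$ of $F_2\to F_1\to F_0$. Put $M_Y=H_0(F^Y)$. For closed sets $Y\subseteq Z$, the quotient $G=F^Z/F^Y$ is a complex of free modules with basis $Z\setminus Y$.

**Claim.** *If $B\in\mathcal B$ and $\bar c\colon G_1\to B$ satisfies $\bar cd=0$, then $\bar c=\bar ad$ for some $\bar a\colon G_0\to B$.*

*Proof.* Compose $\bar c$ with $F^Z_1\to G_1$, and extend the result to $c\colon F_1\to B$ by zero on $X_1\setminus Z$. Then $c$ vanishes on $Y\cap X_1$, and $cd$ vanishes on $Z\cap X_2$. Take $a\colon F_0\to B$ satisfying (i) and (ii).

Since $Y$ is closed, (i) shows that $a$ vanishes on $Y\cap X_0$. Since $Z$ is closed, (ii) shows that $ad=c$ on $Z\cap X_1$. Hence the restriction of $a$ to $F_0^Z$ induces the required $\bar a$. ∎

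Apply the Claim to the composite $G_1\to G_1/d(G_2)\hookrightarrow B$, with $B$ injective. This map has kernel $d(G_2)$ and factors through $d\colon G_1\to G_0$. Therefore $H_1(G)=0$.

So $G$ is the beginning of a free resolution of $H_0(G)$, and the Claim now says that $H_0(G)\in{}^\perp\mathcal B=\mathcal A$. The homology sequence of $0\to F^Y\to F^Z\to G\to0$ gives an exact sequence
$$0\longrightarrow M_Y\longrightarrow M_Z\longrightarrow H_0(G)\longrightarrow 0 .$$
Taking $Z=X$ identifies $M_Y$ with the submodule of $M$ generated by the image of $Y\cap X_0$. For general closed sets $Y\subseteq Z$ we obtain
$$M_Z/M_Y\in\mathcal S\quad\text{whenever } Z\setminus Y\text{ is countable.} \tag{4}$$

Write $X=\bigcup_{\beta<\lambda}Z_\beta$, where $\lambda$ is an ordinal and each $Z_\beta$ is countable and closed. Put $Y_\alpha=\bigcup_{\beta<\alpha}Z_\beta$ for $\alpha\le\lambda$. The submodules $M_{Y_\alpha}$ form a continuous chain from $0$ to $M$, and by (4) its consecutive factors lie in $\mathcal S$.

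As $M\in\mathcal A$ was arbitrary, Eklof's lemma gives $\mathcal S^\perp\subseteq\mathcal A^\perp=\mathcal B$. The reverse inclusion holds because $\mathcal S\subseteq\mathcal A$. Thus the pair is of countable type.

### 3.3. Definability

It remains to show that $\mathcal B$ is closed under pure submodules. Let $D$ be a pure submodule of $B\in\mathcal B$. This means that every finite system of $R$-linear equations with constants in $D$ that is solvable in $B$ is solvable in $D$.

By Section 3.2, it suffices to prove that $\operatorname{Ext}^1_R(M,D)=0$ for $M\in\mathcal S$. Choose (3) with countable bases, and a rule $\tau$ given by Lemma 4. Write $X_1$ as the union of finite sets $\varnothing=E_0\subseteq E_1\subseteq\cdots$.

Let $c\colon F_1\to D$ satisfy $cd=0$. Starting with $a_0=0$, we construct maps $a_n\colon F_0\to D$ such that
$$a_nd=c\ \text{ on }E_n,\qquad a_{n+1}(x)=a_n(x)\ \text{ for all }x\in X_0\text{ with }\tau(x)\subseteq E_n. \tag{5}$$

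Given $a_n$, put $c'=c-a_nd$. Then $c'd=0$, and $c'$ vanishes on $E_n$. Apply Lemma 4 to $c'$, viewed as a map into $B$. We get $b\colon F_0\to B$ with $bd=c'$ and with $b(x)=0$ whenever $\tau(x)\subseteq E_n$.

Consider the finitely many equations
$$b'd(y)=c'(y)\qquad(y\in E_{n+1})$$
in the unknowns $b'(x)$, $x\in X_0$, where we substitute $b'(x)=0$ whenever $\tau(x)\subseteq E_n$. They involve finitely many unknowns, have constants in $D$, and are solved in $B$ by $b$. Hence they have a solution in $D$. Setting all unknowns that do not occur equal to zero, we obtain a map $b'\colon F_0\to D$. Then $a_{n+1}=a_n+b'$ is as required.

Each $\tau(x)$ is finite, so by (5) the sequence $(a_n(x))_n$ is eventually constant. Let $a(x)$ be its eventual value. This defines $a\colon F_0\to D$. For $y\in X_1$, the element $d(y)$ involves only finitely many basis elements, so $ad(y)=a_nd(y)=c(y)$ for large $n$. Thus $c=ad$.

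Hence $\operatorname{Ext}^1_R(M,D)=0$, and Theorem B is proved. ∎

## 4. Complement: arbitrary Bass modules

This section is not needed for Theorems A and B. It shows that Section 2 also yields the more general criterion from which Theorem A is deduced in [S].

Let $\mathcal F$ be a class of countably presented modules. A module is *locally $\mathcal F$-free* if it has a system of submodules with the following properties: each member has a countable filtration with factors in $\mathcal F$; the system is closed under unions of countable ascending chains; and every countable subset lies in some member. Let $\mathcal L$ be the class of these modules.

**Proposition 5** ([S, Lemma 3.2]). *Let $N$ be the direct limit of $C_0\xrightarrow{r_0}C_1\xrightarrow{r_1}\cdots$, with all $C_n\in\mathcal F$. Then every $\mathcal L$-precover $f\colon A\to N$ is a split epimorphism.*

*Proof.* In Section 2, replace elements by homomorphisms out of the $C_n$. Thus $e_n\colon C_n\to N$ are the canonical maps, branches are the elements of $\prod_n\operatorname{Hom}_R(C_n,A)$, and nodes are their finite initial segments. The module $L$ is the universal module equipped with maps $x_{\eta|n},\,y_{\eta,n}\colon C_n\to L$ satisfying (1). The proof of Lemma 1 is unchanged. The formulas of Lemma 2 define $\pi_s\colon L\to C_k$ for each node $s$ of length $k$. It remains to show that $L\in\mathcal L$.

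For a countable set $E=\{\eta_0,\eta_1,\ldots\}$ of distinct branches, let $L_E$ be the sum of the images of all $y_{\eta_k,n}$. Call a pair $(k,n)$ *new* if $\eta_k|n\ne\eta_j|n$ for all $j<k$. For fixed $k$, this holds for all large $n$. We claim that the maps $y_{\eta_k,n}$ induce an isomorphism
$$\bigoplus_{(k,n)\text{ new}}C_n\longrightarrow L_E .$$

If $(k,n)$ is not new, then (1) gives, for some $j<k$,
$$y_{\eta_k,n}=y_{\eta_k,n+1}r_n+y_{\eta_j,n}-y_{\eta_j,n+1}r_n .$$
Surjectivity follows by induction on $k$ and downward induction on $n$.

Given a nonzero element of the direct sum, take the largest $k$, and then the smallest $n$, for which its $(k,n)$-component is nonzero. Applying $\pi_{\eta_k|n}$ to its image recovers this component. This proves injectivity.

The submodules $L_E$ are closed under countable sums, and by (1) their union is $L$. Hence $L\in\mathcal L$. ∎
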